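# Non-Convergence of the Lee–Seung Multiplicative Updates for Nonnegative Matrix Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicative updates of Lee and Seung are the classical algorithm for nonnegative matrix factorization. They never increase the squared error, but it has long been open whether every limit point of the iterates is stationary. Published global guarantees for this loss change either the updates or the objective. We answer the question for the original algorithm, in the negative.

We construct a nonnegative matrix and a strictly positive starting point from which the iterates stay bounded and approach a cycle that contains no stationary point. In a second example the iterates grow exponentially. In both, $H_t$ remains suboptimal by a fixed amount for the convex least squares problem defined by $W_t$, however the factors are rescaled. Whereas Jain, Jin, Kakade and Netrapalli keep gradient descent away from a degenerate surface, we trap the iterates in a region that closes in on one.

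## 1 Introduction

Given a nonnegative matrix $V$ and an inner dimension $r$, nonnegative matrix factorization (NMF) is the problem
$$\min_{W\ge0,\;H\ge0} f(W,H)=\tfrac12\|V-WH\|_F^2. \tag{1}$$
It is widely used for text, images and audio. The algorithm of Lee and Seung [9] multiplies each entry of a factor by the ratio of the two terms in its partial derivative. This preserves positivity, needs no step size, and never increases $f$. Monotonicity, however, says little about the factors that the algorithm returns.

The basic question, studied by Lin [10], is the following. *From a strictly positive start, is every limit point of the iterates a stationary point of (1)?* Since $f$ is not coercive, one can also ask whether the iterates must have a limit point. We show that both answers are no.

### 1.1 Related work

With one factor held fixed, the update goes back to Daube-Witherspoon and Muehllehner [2]. Lee and Seung [9] proved monotonicity of the alternating scheme. Gonzalez and Zhang [5] reported runs that did not approach stationarity, although a finite experiment cannot distinguish failure from slow convergence.

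The closest work is that of Lin [10]. He explained why stationarity of limit points is hard to prove, and proved it for a modified update. Gillis and Glineur [4] and Takahashi and Hibi [12] keep all entries above a positive floor, as does the recent framework of Hood and Schein [7]. Zhao and Tan [13] require a strictly positive $\ell_1$ penalty. Badeau, Bertin and Vincent [1] study local stability, and Finesso and Spreij [3] study the Kullback–Leibler version of the updates. These results do not decide the question for the original squared error updates.

Powell [11] showed that exact coordinate descent with three blocks can cycle around non-stationary points. With two blocks and exact minimization, every limit point is stationary [6]. A counterexample must therefore exploit the multiplicative form of the step.

Our view of the bad fixed points follows the analysis of gradient descent for the matrix squareroot by Jain, Jin, Kakade and Netrapalli [8]. They locate the bad stationary points on a degenerate surface, and maintain upper and lower bounds on the iterates by induction. In the resulting region their iteration is regular and tolerates an error at every step. Our proof also maintains upper and lower bounds, but ours shrink over time. The last step of our proof is the classical Lyapunov–Perron argument from stable manifold theory.

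### 1.2 Our contribution

| Method | Modification | Limit points |
|---|---|---|
| Alternating least squares [6] | exact block minimization | stationary |
| Lin [10] | safeguarded step | stationary |
| Gillis–Glineur [4], Takahashi–Hibi [12] | entries at least $\epsilon$ | stationary for the restricted problem |
| Zhao–Tan [13] | $\ell_1$ penalty | stationary for the penalized problem |
| **Original updates (this paper)** | **none** | **can all be non-stationary, or fail to exist** |

*Table 1: Guarantees for alternating methods for (1).*

The counterexamples hold in exact arithmetic, and every entry of every iterate is positive. They are thus distinct from the familiar failure caused by an entry that is initialized or rounded to zero. They also apply when the columns of $W$ are normalized after each iteration.

**Outline.** Section 2 fixes notation and Section 3 states the results. Section 4 gives the construction and proves the theorems. Section 5 concludes. Three lemmas are proved in the Appendix.

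## 2 Notation

Inequalities, fractions and the product $\circ$ of vectors or matrices are entrywise. We write $I$ for the identity and $E$ for the all-ones matrix. *Component* $a$ consists of column $a$ of $W$ and row $a$ of $H$. A pair $W,H\ge0$ is *stationary* if
$$\nabla_Wf\ge0,\qquad \nabla_Hf\ge0,\qquad W\circ\nabla_Wf=0,\qquad H\circ\nabla_Hf=0.$$
The quantity
$$\operatorname{gap}(W,H)=f(W,H)-\min_{H'\ge0}f(W,H')$$
vanishes at stationary points, by convexity in $H$.

Throughout, $n$ is a large integer and $\tau=2\pi/n$. A *ring* is a copy of $\tau\mathbb Z/2\pi\mathbb Z$. The shift $\sigma$ acts by $(\sigma g)(x)=g(x+\tau)$ on each ring, and fixes coordinates outside the rings. We write $\langle g\rangle$ for the mean over a ring or over the circle. A periodic kernel $F$ acts by
$$(Fg)(x)=\langle F(s)g(x+s)\rangle_s,\qquad (F^\top g)(x)=\langle F(s)g(x-s)\rangle_s.$$
On a ring, this is the circulant matrix with $(x,y)$ entry $F(y-x)/n$.

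## 3 Our Results

> **Algorithm 1** (Lee–Seung). Input: $V\ge0$ with no zero row or column, and $W_0,H_0>0$. For $t=0,1,\dots$:
> $$W_{t+1}=W_t\circ\frac{VH_t^\top}{W_tH_tH_t^\top},\qquad H_{t+1}=H_t\circ\frac{W_{t+1}^\top V}{W_{t+1}^\top W_{t+1}H_t}.$$

We call the entries of the two fractions *multipliers*. They are positive, so all iterates are positive.

### 3.1 Warmup: convergent sequences

The following standard observation (compare [3, 10]) shows that a counterexample has to keep moving.

**Lemma 3.1.** *If $(W_t,H_t)$ converges, then its limit is stationary.*

*Proof.* We have
$$H_t\circ\nabla_Hf(W_{t+1},H_t)=(H_t-H_{t+1})\circ(W_{t+1}^\top W_{t+1}H_t)\to0,$$
which gives complementarity. If an entry of $\nabla_Hf$ had a negative limit, its multiplier would eventually exceed one. That entry of $H_t$ would then have a positive limit, contradicting complementarity. The argument for $W$ is the same. ∎

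### 3.2 Approach

The non-stationary fixed points of Algorithm 1 lie on the boundary of the orthant. Lemma 3.1 expresses a repulsion from this surface: a small entry with a negative partial derivative grows. The repulsion can be defeated if a column $w$ of $W$ rotates. At every time, some entry of the matching row $h$ may be growing, while every entry shrinks over a full rotation.

We therefore look for a component in which $h\to0$ while $w$ rotates without shrinking. We call a component whose rank-one product tends to zero a *ghost*. If $V$ is block diagonal, ghosts interact through the small off-diagonal blocks of $WH$. This interaction adds a nonnegative *damping* term to the denominators of their multipliers.

We use three types of ghost. A source $S$ supplies uniform damping to $n$ oscillators $O_s$, which allows them to rotate. The oscillators together supply periodic damping to a last ghost $G$. This damping is timed so that, although it acts on $w$, it is $h$ that decays.

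### 3.3 Guarantees

#### 3.3.1 Non-stationary limit points

**Theorem 3.2.** *For every sufficiently large $n$, there are a nonnegative $(24n+36)\times(18n+36)$ matrix $V$ with no zero row or column, and $W_0,H_0>0$ with $r=10n+20$, such that the following hold. The iterates of Algorithm 1 are bounded and have between $2$ and $n$ limit points. None of these is stationary, and*
$$\liminf_{t\to\infty}\operatorname{gap}(W_t,H_t)>0. \tag{2}$$

**Remarks.**

- By (2), one exact nonnegative least squares solve at any late iteration achieves an error below the limiting error of Algorithm 1.
- Updating $H$ first only shifts the sequence by half a step, and the same conclusions hold.
- The failure concerns the factors. In our example $W_tH_t$ converges, and setting both factors of every ghost to zero gives a stationary factorization of its limit.
- The starting point is specially chosen. We make no claim about random starts.

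#### 3.3.2 Unbounded iterates and normalization

**Theorem 3.3.** *For the same dimensions, there are $V\ge0$ with no zero row or column and $W_0,H_0>0$ such that $\|W_t\|_F$ grows exponentially and (2) holds. In particular, the iterates have no limit point.*

**Corollary 3.4.** *In both examples, (2) persists if arbitrary rescalings $(W,H)\mapsto(WD,D^{-1}H)$, with $D$ positive diagonal, are inserted between updates. If the columns of $W$ are rescaled to unit norm after each iteration, then the iterates are bounded and no limit point is stationary.*

## 4 Proof of Theorems 3.2 and 3.3

Fix $\nu=0$ for Theorem 3.2 and $\nu=1$ for Theorem 3.3. The proof has three steps.

1. Build a model trajectory that approaches the boundary and obeys the updates to leading order (Sections 4.1 and 4.2).
2. Show that the entries omitted from the model stay inside a shrinking box, where their influence is geometrically small (Section 4.3).
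3. Inside this box, correct the model to an exact trajectory (Section 4.4).

### 4.1 Rotating Solutions

Let the column index set be a disjoint union of rings. Let the row index set be a disjoint union of rings together with one *guard* index $*$. A *wave* consists of positive matrices $P,Q$ commuting with $\sigma$, vectors $w,h>0$, a damping vector $c\ge0$ with $c_*=0$, and rates $\alpha,\beta>0$, such that
$$\alpha\,\frac{\sigma w}{w}=\frac{Ph}{Qh+c},\qquad \beta\,\frac{h}{\sigma^{-1}h}=\frac{P^\top w}{Q^\top w}. \tag{3}$$
Equivalently, $w_t=\alpha^t\sigma^tw$ and $h_t=\beta^t\sigma^th$ satisfy
$$w_{t+1}=w_t\circ\frac{Ph_t}{Qh_t+\beta^t\sigma^tc},\qquad h_{t+1}=h_t\circ\frac{P^\top w_{t+1}}{Q^\top w_{t+1}}. \tag{4}$$
Multiplying $P$ by a positive constant multiplies both rates by that constant.

The first lemma gives a rotation under uniform damping.

**Lemma 4.1.** *There is $\epsilon_0>0$ such that, for all large $n$, there is a wave with one row ring and one column ring, with $c=10\tau$ on the row ring, and with*
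$$e^{-11\tau}\le\alpha/\beta\le e^{-9\tau},\qquad \langle h\rangle=1,\qquad |\langle he^{ix}\rangle|\ge\epsilon_0.$$

The second shows that periodic damping can reverse the order of the two rates.

**Lemma 4.2.** *There are constants $d,K$ such that, for all large $n$ and all $\alpha\in[1,e^{200\tau}]$, there is a wave with rates $(\alpha,1)$, three row rings and two column rings, satisfying*
$$\sigma w\ne w,\qquad \max(h/\sigma^{-1}h)\ge e^{200\tau}.$$
*On each row ring, $c$ is a trigonometric polynomial of degree at most $d$ with $\tau/K\le c\le K\tau$.*

Let $q=\alpha/\beta<1$ be the ratio from Lemma 4.1. We take $n$ so large that $q^{17}>0.8$. Rescale $P$ in that wave to obtain rates $(q^4,q^3)$, and mark its data with a superscript $O$.

Apply Lemma 4.2 with $\alpha=q^{-14-\nu}\le e^{165\tau}$. Rescale $P$ to obtain rates $(q^{-\nu},q^{14})$, and mark the data with a superscript $G$. By (3),
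$$\max\frac{(P^G)^\top w^G}{(Q^G)^\top w^G}\ge q^{14}e^{200\tau}>1. \tag{5}$$

The third lemma lets the first wave generate the damping of the second. Write $c^G_0,c^G_1,c^G_2$ for the restrictions of $c^G$ to its rings.

**Lemma 4.3.** *For all large $n$, there are a positive vector $p$ on a ring, positive circulant matrices $P^\sharp,Q^\sharp$, and numbers $\mu_{ks}>0$ such that*
$$q^5\,\frac{\sigma p}{p}=\frac{P^\sharp h^O}{Q^\sharp h^O},\qquad c^G_k=\sum_{s=0}^{n-1}\mu_{ks}\,\sigma^sp\quad(k=0,1,2).$$

For the rest of Section 4, $n$ is fixed. Constants may depend on the instance, but not on $t$.

### 4.2 The Instance and the Model Trajectory

**The core.** There are two blocks of indices.

- Block 1 has rows $A\cup B\cup\{g_S,g_O,g_G\}$ and columns $\{j_S\}\cup J_O\cup J_G$. Here $A$ and $J_O$ are rings, $B=B_0\cup B_1\cup B_2$ consists of three rings, and $J_G$ consists of two.
- Block 2 has rows $\{i_S,i_O,i_G\}$ and columns $\{j_1,j_2,d_S,d_O,d_G\}$.

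Set $\omega=q^{-1}(w^G)^\top c^G>0$. Since $1<q^{-2-\nu}<2$, there is $\lambda>0$ with
$$\frac{2+\lambda}{1+\lambda}=q^{-2-\nu}.$$

Table 2 defines model entries for the $n+2$ ghosts $S,O_0,\dots,O_{n-1},G$. All unlisted model entries are zero. In each block, a ghost occupies a rectangle of rows and columns, and the table prescribes two matrices $P,Q$ on that rectangle.

| Ghost, block | Entries of $W_t$ | Entries of $H_t$ | $(P,Q)$ on the rectangle |
|---|---|---|---|
| $S$, 1 | $\frac{40}{3}\tau q^t$ on $A\cup\{g_S\}$ | $q^t$ on $j_S$ | all entries $(q,1)$ |
| $S$, 2 | $q^t$ on $i_S$ | $q^t$ on $j_1,d_S$ | all entries $(q,1)$ |
| $O_s$, 1 | $q^{4t}\sigma^{t+s}w^O$ on $A\cup\{g_O\}$; $\frac43\mu_{ks}q^{5t}\sigma^{t+s}p$ on $B_k$ | $q^{3t}\sigma^{t+s}h^O$ on $J_O$ | $(P^O,Q^O)$ on rows $A\cup\{g_O\}$; $(P^\sharp,Q^\sharp)$ on each $B_k$ |
| $O_s$, 2 | $q^t$ on $i_O$ | $q^t$ on $j_1,j_2,d_O$ | all entries $(q,1)$ |
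| $G$, 1 | $q^{-\nu t}\sigma^tw^G$ on $B\cup\{g_G\}$ | $q^{14t}\sigma^th^G$ on $J_G$ | $(P^G,Q^G)$ |
| $G$, 2 | $\omega q^{(6-\nu)t}$ on $i_G$ | $q^{8t}$ on $j_2,d_G$ | $P=q^8(2,\lambda)$, $Q=(1,\lambda)$ |

*Table 2: The ghosts.*

Rectangles of different types are disjoint, because they have disjoint columns in block 1 and disjoint rows in block 2. At all remaining positions within a block, set $(P,Q)=(0,M)$ for a large constant $M$.

**The data matrix.** Carry out the following construction for each block separately. Write $Q=W'H'$ with $W',H'>0$ and $H'$ square. This is possible with $H'=I+\epsilon E$ for small $\epsilon>0$. For a large constant $L$, put
$$\ell=\binom1L,\qquad \ell_\perp=\binom{1}{-1/L},\qquad X'=\ell\ell^\top\otimes Q,\qquad V'=X'+\ell_\perp\ell_\perp^\top\otimes\left(\tfrac43P-Q\right).$$
With the $3\times3$ matrix $N=E-I$, define
$$V=V'\otimes3I,\qquad \bar W=\ell\otimes W'\otimes N,\qquad \bar H=\ell^\top\otimes H'\otimes N.$$
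Since $N^2=I+E$, we have $\bar X:=\bar W\bar H=X'\otimes(I+E)>0$.

From now on, $V,\bar W,\bar H,\bar X,P,Q$ denote the direct sums over the two blocks. Each original index has become three *core* indices, corresponding to the first coordinate of $\ell$, and three *padding* indices. We copy each ghost entry of Table 2 onto its three core indices.

The $3(3n+6)$ components of $(\bar W,\bar H)$ are called *survivors*, and their model entries are constant in time. Together with the ghosts, they give the dimensions in Theorem 3.2.

An entry of $W$ or $H$ is *active* if its model value is positive, and *passive* otherwise. A survivor's entries outside its own block are passive, and we call them *foreign*.

**Lemma 4.4.** *We can choose $M$ and $L$ so that $V\ge0$ has no zero row or column and the following statements hold, along with their counterparts with rows and columns exchanged.*

*(a) On the support of $\bar W$, we have $V\bar H^\top=\bar X\bar H^\top>0$. At the other non-foreign entries, $V\bar H^\top=0<\bar X\bar H^\top$.*

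*(b) Let $h$ be the model row of a ghost at any time $t\ge0$. On core rows, $Vh$ and $\bar Xh$ are copies of $4Ph$ and $4Qh$. The ratio $(Vh)_i/(\bar Xh)_i$ is at most $1/2$ on core rows where this ghost is passive. It lies in $[0.74,0.76]$ on padding rows.*

*Proof.* Since $\ell_\perp^\top\ell=0$, the matrices $V'$ and $X'$ have the same positive product with $(\ell^\top\otimes H')^\top$. Part (a) follows by comparing the remaining factors $3N$ and $(I+E)N=3E-I$.

The identities in (b) hold because the core of $V'$ is $\frac43P$, while $3I$ and $I+E$ have row sums $3$ and $4$.

In each block, each type of ghost has a row and a column used by no other type. By Table 2, its entry there is at least a constant times every other entry of the same vector in that block. If the ghost is passive on a core row $i$, then $Q=M$ where row $i$ meets this private column. Since $P$ does not depend on $M$, the ratio is $O(1/M)$, uniformly in $t$. Fix $M$ large.

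Outside the core of $V'$, we have $V'/X'=1+O(L^{-2})$ entrywise. For large $L$ these entries are positive, and the ratio on padding rows is $\frac34+O(L^{-2})$. The transposed statements have the same proofs. ∎

**Leading order.** Each active model entry is $q^{et}$ times a positive $n$-periodic sequence, for an integer $e\ge-1$ called its *order*. The order of a monomial is the sum of the orders of its factors. The multipliers of $W_{ia}$ and $H_{aj}$ are
$$\frac{\sum_jV_{ij}H_{aj}}{\sum_{b,j}W_{ib}H_{bj}H_{aj}}\qquad\text{and}\qquad\frac{\sum_iV_{ij}W_{ia}}{\sum_{b,i}W_{ib}H_{bj}W_{ia}}. \tag{6}$$
For an active entry, define its *truncated multiplier* as follows. Delete every monomial containing a passive entry. Then keep only the monomials of least order in the numerator, and likewise in the denominator.

**Lemma 4.5.** *For each active entry, the truncated numerator and denominator have the same order, which is at most $14$. The active model entries satisfy Algorithm 1 exactly when truncated multipliers are used.*

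*Proof.* If $b$ is a ghost and $i,j$ are in the same block, an active product $W_{ib}H_{bj}$ has order at least $2$. The survivors contribute $\bar X_{ij}>0$ at order $0$, so these ghost products are always deleted. When $a$ is a survivor, the claim now follows from Lemma 4.4(a).

Let $a$ be a ghost. The numerator, and the part of the denominator in which $b$ is a survivor, are given by Lemma 4.4(b). We call these the *main terms*. The remaining *cross terms* have $b$ a ghost and $i,j$ in different blocks, with both $a$ and $b$ active on $i$ and on $j$. Ghosts of different types share such a pair $(i,j)$ only in $A\times\{j_1\}$ and $B\times\{j_2\}$. Table 2 gives the following least orders.

| $a$ | Factor, block | Main terms | Cross terms, same type | Cross terms, other types |
|---|---|---|---|---|
| $S$ | any | $1$ | $3$ | $6$ or absent |
| $O_s$ | $W$, 1 | $3$ | $\ge6$ | $\mathbf 3$ on $A$; $9-\nu$ on $B$ |
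| $O_s$ | $H$, 1 | $4$ | $5$ | absent |
| $O_s$ | $W$, 2 | $1$ | $7$ | absent |
| $O_s$ | $H$, 2 | $1$ | $9$ | $6$ on $j_1$; $13-\nu$ on $j_2$ |
| $G$ | $W$, 1 | $14$ | $16-\nu$ | $\mathbf{14}$ on $B$ |
| $G$ | $H$, 1 | $-\nu$ | $26-2\nu$ | absent |
| $G$ | $W$, 2 | $8$ | $34-\nu$ | absent |
| $G$ | $H$, 2 | $6-\nu$ | $8-2\nu$ | $\boldsymbol{6-\nu}$ on $j_2$ |

Only the three bold cross terms are kept. The rows $B$ contribute to the $H$-update of $O_s$ in block 1 at order $5$, so that contribution is deleted too.

Divide each numerator and denominator by $4$. A cross term is summed over three copies of an index, so it acquires the factor $\frac34$. The three terms are as follows.

- For $O_s$ on $A$, the term is $\frac34\cdot\frac{40}3\tau q^t\cdot q^t\cdot q^t=10\tau q^{3t}$. This is the damping required in (4).
- For $G$ on $B_k$, it is $q^{5t}q^tq^{8t}\sum_s\mu_{ks}\sigma^{t+s}p=q^{14t}\sigma^tc^G_k$. This is again the damping required in (4).
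- For $G$ on $j_2$, evaluated at $(W_{t+1},H_t)$, it is $q^{(5-\nu)(t+1)}q^t(w^G)^\top c^G=\omega q^{(6-\nu)(t+1)}$. This equals the main term of the denominator, so the multiplier is $2q^8/2=q^8$.

The block 1 updates of $O_s$ and $G$ now follow from (4) and Lemma 4.3. The multiplier of $G$ on $d_G$ is $q^8$, and on $i_G$ it is $q^8(2+\lambda)/(1+\lambda)=q^{6-\nu}$. All remaining ghost multipliers equal $q$. These values agree with Table 2. ∎

### 4.3 Staying Close to the Boundary

We say that a factor is *in the box at time $t$* if the following hold.

1. Each active entry equals its model value at time $t$ multiplied by $e^u$, where $|u|\le0.01$.
2. Each passive entry lies in $(0,0.8^t]$. Foreign entries are at most $0.5^t$, and ghost entries on padding indices are at least $0.7^t$.

As in [8], the lower bounds matter as much as the upper bounds. Here they keep the denominators of the foreign entries from degenerating.

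**Lemma 4.6.** *The following holds for all large $t$. If $W,H$ are in the box at time $t$, then the updated $W$ satisfies condition 2 at time $t+1$. Moreover, each active multiplier is $1+O(q^t)$ times its truncation. The same holds for the update of $H$ when $W$ is in the box at time $t+1$ and $H$ is in the box at time $t$.*

*Proof.* We treat the update of $W$; the other case is symmetric.

All entries are $O(q^{-t})$. A monomial in (6) that contains a passive entry is therefore $O(0.8^tq^{-2t})=O(q^{15t})$. Since orders are integers, Lemma 4.5 gives the claim about active multipliers. There are three kinds of passive entry $W_{ia}$.

*Ghost entries.* Let $h$ be the model row of $a$. Each ghost is active in both blocks, so $(\bar Xh)_i=\Omega(q^{14t})$. The multiplier is therefore at most
$$e^{0.04}\,\frac{(Vh)_i}{(\bar Xh)_i}+O(q^t),$$
which is below $0.8$ by Lemma 4.4(b). If $i$ is a padding row, every monomial outside the main terms contains a passive entry. The multiplier is then at least $0.74e^{-0.04}-O(q^t)>0.7$.

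*Non-foreign survivor entries.* By Lemma 4.4(a), the numerator is $O(0.8^t)$ and the denominator is bounded below. The multiplier tends to zero.

*Foreign entries.* Since $V$ is block diagonal, the numerator involves only foreign entries and is $O(0.5^t)$. Some ghost $b$ has $W_{ib}=\Omega(0.7^t)$. Indeed, this is part of condition 2 on padding rows, and every core row is active for some ghost.

Now choose a column $j$ in the block of $a$ on which both $a$ and $b$ are active. Such a column exists because $a$ is active on two of the three core copies of each column in its block. The denominator is at least
$$W_{ib}H_{bj}H_{aj}=\Omega(0.7^tq^{14t})=\Omega(0.56^t).$$
Again the multiplier tends to zero.

All these estimates are uniform over the box, which proves the lemma. ∎

### 4.4 Convergence Inside the Box

**Lemma 4.7.** *There is a strictly positive trajectory of Algorithm 1, defined from some time onward, along which all passive entries tend to zero and the ratio of each active entry to its model value tends to one.*

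*Proof.* At time $kn$, describe the state by the vector $u$ of logarithms of these ratios and the vector $v$ of passive entries. By Lemma 4.5, each truncated half-step acts on $u$ by an analytic map that fixes $0$ and depends only on $t \bmod n$. Let $\Phi$ be the composition of the $2n$ maps in one period.

Apply Lemma 4.6 to these half-steps in turn. Suppose that $\|u\|$ is below a small constant, $k$ is large, and $v$ satisfies condition 2. Then $n$ true iterations produce
$$u^+=\Phi(u)+O(q^{nk}), \tag{7}$$
together with a vector $v^+$ satisfying condition 2 at time $(k+1)n$. The error bound is uniform in $u$ and $v$.

Let $T=D\Phi(0)$. Choose $\kappa\in(q^n,1)$ that is not the modulus of an eigenvalue of $T$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for moduli below and above $\kappa$. Then $T$ is invertible on the range of $\Pi_+$, and
$$\sum_{m\ge0}\kappa^{-m}\|T^m\Pi_-\|+\sum_{m\ge1}\kappa^m\|T^{-m}\Pi_+\|<\infty. \tag{8}$$

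For large $k_0$, let $\mathcal U$ be the set of sequences $(u_k)_{k\ge k_0}$ with $\|u_k\|\le\kappa^k$. It is convex, and compact in the product topology. Fix $v_{k_0}$ satisfying condition 2.

Given a sequence in $\mathcal U$, define $v_{k+1}$ recursively as the passive part of the state obtained by running $n$ true iterations from $(u_k,v_k)$. Write the active part of that state as $Tu_k+e_k$. Every $v_k$ satisfies condition 2. By (7) and Taylor's theorem,
$$\|e_k\|=O(\kappa^{2k}+q^{nk})=o(\kappa^k),$$
with constants independent of $k_0$ and of the sequence. Define
$$(\Psi u)_k=\sum_{l=k_0}^{k-1}T^{k-1-l}\Pi_-e_l-\sum_{l\ge k}T^{k-1-l}\Pi_+e_l.$$
By (8), $\Psi$ maps $\mathcal U$ into itself when $k_0$ is large. It is continuous, because each $e_l$ depends continuously on finitely many $u_k$ and the series converge uniformly.

By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Thus $\Psi u=u$ for some $u\in\mathcal U$. The identity $(\Psi u)_{k+1}=T(\Psi u)_k+e_k$ gives $u_{k+1}=Tu_k+e_k$. Hence $(u_k,v_k)$ is an exact trajectory, and it tends to zero. Lemma 4.6 extends the conclusion to the intermediate half-steps. ∎

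We can now prove the main results.

*Proof of Theorems 3.2 and 3.3.* Start Algorithm 1 at the first point of the trajectory in Lemma 4.7. We keep that lemma's time labels, which differ from the iteration count by a constant.

The rank-one product of every ghost tends to zero, so $W_tH_t\to\bar X$. Let $w_t$ be column $G$ of $W_t$. Extending $\sigma^tw^G$ to core copies, and by zero elsewhere, we have
$$q^{\nu t}w_t-\sigma^tw^G\to0. \tag{9}$$
On the core copies of $J_G$, Lemma 4.4(b) gives
$$(V-\bar X)^\top\sigma^tw^G=4\,\sigma^t(P^G-Q^G)^\top w^G.$$
By (5), this vector has a positive entry whose value does not depend on $t$. Hence there is $\delta>0$ such that, for all large $t$,
$$\max_j\frac{\big(w_t^\top(V-W_tH_t)\big)_j}{\|w_t\|_2}\ge\delta. \tag{10}$$
Increasing the corresponding entry of $H_t$ by $\delta/\|w_t\|_2$ lowers $f$ by at least $\delta^2/2$. This proves (2).

If $\nu=1$, then (9) shows that $\|W_t\|_F=\Omega(q^{-t})$, which proves Theorem 3.3.

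If $\nu=0$, every entry outside $w_t$ converges. By (9), the limit points correspond to the distinct vectors $\sigma^tw^G$, of which there are between $2$ and $n$. By (10), $\nabla_Hf$ has a negative entry at each limit point. This proves Theorem 3.2. ∎

*Proof of Corollary 3.4.* Both updates commute with diagonal rescaling. The gap and the left side of (10) are invariant under it. If the columns of $W_t$ have unit norm, then nonnegativity and boundedness of $W_tH_t$ imply that $H_t$ is bounded. Inequality (10) then gives a negative entry of $\nabla_Hf$ at every limit point. ∎

## 5 Conclusion

From a strictly positive start, the Lee–Seung updates for the squared error can approach a cycle of non-stationary points, or diverge. The stationarity guarantees known for modified updates therefore do not extend to the original algorithm. The boundary repels convergent trajectories from its bad points, but it can still attract a rotating trajectory.

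Our instances are large and rely on zeros in $V$. It would be interesting to find the smallest example, and to decide whether this behaviour can occur for strictly positive data or for a set of starting points of positive measure.

## Appendix A: Proofs of Lemmas in Section 4.1

We use the following fact repeatedly. Given a positive function $F$ on a ring, the equation $\alpha\,\sigma w/w=F$ has a positive solution exactly when $\alpha$ is the geometric mean of $F$. The solution is unique up to scale. The same applies to $\beta\,h/\sigma^{-1}h=F$.

### A.1 Proof of Lemma 4.1

Fix a small $\epsilon>0$ and assume $\tau\le\epsilon^2$. Implied constants in this proof are absolute. For
$$(z,a)\in\mathcal D=\{z\in\mathbb C:|z+1|\le\tfrac12\}\times[e^{-11\tau},1],$$
take the positive kernels
$$Q(s)=1+\tfrac12\cos s,\qquad P(s)=Q(s)+\tau\operatorname{Re}(ze^{is}).$$
On the guard row, set $Q_{*y}=\tau$, $P_{*y}=a\tau$ and $w_*=1$. Set $c=10\tau$ on the ring.

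Write $m(g)=\langle ge^{ix}\rangle$. If $\langle g\rangle=1$ and $F(s)=1+\operatorname{Re}(\chi e^{is})$, then
$$(Fg)(x)=1+\operatorname{Re}\big(\chi\,m(g)e^{-ix}\big),\qquad (F^\top g)(y)=1+\operatorname{Re}\big(\chi\,\overline{m(g)}e^{iy}\big). \tag{11}$$

Thus the second equation of (3) depends on the ring entries of $w$ only through $\langle w\rangle$ and $m(w)$. Substitute the trial values $1$ and $\epsilon$. Its right side becomes
$$1+\tau\,\frac{\epsilon\operatorname{Re}(ze^{iy})+a-1}{1+\frac\epsilon2\cos y+\tau}=\exp\Big(\tau\big[\epsilon\operatorname{Re}(ze^{iy})+O(\epsilon^2)\big]\Big).$$
Solve for $\beta$ and $h$, with $\langle h\rangle=1$. Summing logarithms along the ring gives
$$\log\beta=O(\tau\epsilon^2),\qquad \log h=\epsilon\operatorname{Re}(-ize^{iy})+O(\epsilon^2),\qquad m(h)=\tfrac{i\epsilon}2\bar z+O(\epsilon^2).$$

With this $h$, the right side of the first equation of (3), on the ring, is
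$$1+\tau\,\frac{\operatorname{Re}(z\,m(h)e^{-ix})-10}{1+\frac12\operatorname{Re}(m(h)e^{-ix})+10\tau}=\exp\Big(\tau\big[-10+\operatorname{Re}\big((z+5)m(h)e^{-ix}\big)+O(\epsilon^2)\big]\Big).$$
Solve for $\alpha$ and $w$, with $\langle w\rangle=1$. In the same way,
$$\log\alpha=-10\tau+O(\tau\epsilon^2),\qquad m(w)=\tfrac i2(z+5)m(h)+O(\epsilon^2)=-\tfrac\epsilon4\bar z(z+5)+O(\epsilon^2).$$

Consider the continuous map
$$(z,a)\longmapsto\big(z+\overline{m(w)}/\epsilon-1,\ \alpha\big).$$
If $z=-1+\zeta$, its first coordinate is $-1+(\bar\zeta-|\zeta|^2)/4+O(\epsilon)$. This is within $3/16+O(\epsilon)$ of $-1$. For small $\epsilon$, the map therefore sends $\mathcal D$ into itself, and Brouwer's theorem gives a fixed point.

At the fixed point, $m(w)=\epsilon$, so the trial value is correct. Also $a=\alpha$, which is the equation on the guard row. We have obtained a wave. The estimates above give the stated bounds with $\epsilon_0=\epsilon/8$. ∎

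### A.2 Proof of Lemma 4.2

We first solve a continuous version of (3), and then discretize it.

Consider positive functions $w_0,w_1,w_2$ on the circle, with $\xi_k=w_k'/w_k$, and kernels $Q_{kl},R_{kl}$ for $k\in\{0,1,2\}$ and $l\in\{1,2\}$. Associate with these data the functions
$$\psi_l=\frac{\sum_kR_{kl}^\top w_k}{\sum_kQ_{kl}^\top w_k},\qquad h_l(x)=\exp\int_0^x\big(\psi_l-\langle\psi_l\rangle\big),$$
$$z_k=\sum_l\Big[R_{kl}h_l-\big(\langle\psi_l\rangle+\xi_k\big)Q_{kl}h_l\Big].$$
The function $z_k$ is the damping needed to sustain the rotation. Our aim is to make every $z_k$ strictly positive.

**Step 1: a singular solution.** Let $w_0,Q_{11},Q_{22}$ be unit point masses at $0$, normalized so that $Q_{ll}g=g$. Let all other $Q_{kl}$ vanish, so that $\xi_0$ does not appear. For $l=1,2$, set
$$w_l=e^{\cos lx},\qquad \xi_l=-l\sin lx,\qquad h_l=e^{\sin lx}.$$

The Fourier coefficient of $h_l$ at frequency $lj$ has modulus $I_{|j|}(1)>0$, where $I_j$ is the modified Bessel function. Hence every real trigonometric polynomial of period $2\pi/l$ equals $Rh_l$ for some real trigonometric polynomial $R$. For any $\delta>0$, we can therefore choose trigonometric polynomials $R_{ll}$ with
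$$0<R_{ll}h_l-\xi_lh_l<\delta.$$
Set $R_{12}=R_{21}=0$ and $R_{0l}=(l\cos lx)\,w_l-R_{ll}^\top w_l$. Then $\psi_l=l\cos lx$, which is consistent with the stated $h_l$. We also have $z_1,z_2>0$.

For $z_0$, put $y_{l,x}(s)=\cos ls+\sin l(x+s)$. Then
$$
\begin{aligned}
z_0(x)&=\sum_l\Big\langle w_l(s)\big[l\cos(ls)\,h_l(x+s)-(R_{ll}h_l)(x+s)\big]\Big\rangle_s\\
&\ge\sum_l l\,\big\langle y_{l,x}\,e^{y_{l,x}}\big\rangle-2e\delta.
\end{aligned}
$$
A continuous function $y$ with mean zero satisfies $\langle ye^y\rangle=\langle y(e^y-1)\rangle\ge0$, with equality only if $y\equiv0$. Now $y_{l,x}\equiv0$ requires $\sin lx=-1$, which cannot hold for both $l=1$ and $l=2$. By compactness, the last sum has a positive minimum in $x$. Thus $z_0>0$ for small $\delta$.

**Step 2: smoothing.** Replace $w_0$ by $e^{\Lambda\cos x}/\langle e^{\Lambda\cos x}\rangle$. As $\Lambda\to\infty$, the functions $\psi_l,h_l,z_k$ converge uniformly to those of Step 1. The function $\xi_0=-\Lambda\sin x$ has no effect here, because $Q_{0l}=0$. Fix $\Lambda$ so large that all $z_k$ are positive and $\psi_1$ is nonconstant.

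Next, replace each $Q_{ll}$ by the $j$th Fejér kernel, add $1/j$ to every $Q_{kl}$, and replace $R_{0l}$ by its $j$th Fejér mean. Again $\psi_l,h_l,z_k$ converge uniformly as $j\to\infty$. Fix $j$ large.

Now subtract $\langle\psi_l\rangle Q_{kl}$ from $R_{kl}$. This makes $\langle\psi_l\rangle=0$ and leaves $h_l,z_k$ unchanged. At this point all $Q_{kl},R_{kl},\xi_k$ are trigonometric polynomials, and
$$Q_{kl}>0,\qquad z_k>0,\qquad \max\psi_1>0.$$

**Step 3: increasing the frequency.** For a positive integer $m$, replace the argument $x$ by $mx$ in all the data, and multiply each $R_{kl}$ by $m$. Apart from the change of argument, this multiplies $\xi_k,\psi_l,z_k$ by $m$ and leaves $h_l$ and $Q_{kl}h_l$ unchanged. Choose $m$ so that
$$z_k>200\sum_lQ_{kl}h_l\quad(k=0,1,2),\qquad \max\psi_1>200. \tag{12}$$
No choice so far depends on $n$.

**Step 4: discretization.** We mark the discrete vectors with a tilde. Error terms refer to $n\to\infty$, and are uniform in position and in $\alpha\in[1,e^{200\tau}]$.

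Define $\tilde w_k$ on a ring by $\tilde w_k(0)=w_k(0)$ and
$$\tilde w_k/\sigma\tilde w_k=\gamma_k(1-\tau\xi_k),$$
where $\gamma_k$ makes the geometric mean of the right side equal to one. For large $n$, the ring mean of $\xi_k$ is zero. Hence $\gamma_k=1+O(\tau^2)$ and $\tilde w_k=w_k+o(1)$. In particular, $\sigma\tilde w\ne\tilde w$.

Use the circulant blocks $Q_{kl}$ and
$$P_{kl}=(1+\tau b_l)(Q_{kl}+\tau R_{kl}),$$
with $b_l\in[-1,1]$ to be chosen. These blocks are positive for large $n$. On the guard row, set $Q_{*y}=\tau$, $P_{*y}=\alpha\tau$, $\tilde w_*=1$ and $c_*=0$. The guard equation in (3) then holds.

On column ring $l$,
$$\log\frac{P^\top\tilde w}{Q^\top\tilde w}=\tau\big(b_l+\psi_l+o(1)\big).$$
By the intermediate value theorem, some $b_l=o(1)$ makes the mean of this logarithm zero. The second equation of (3), with $\beta=1$, then has a solution $\tilde h_l=h_l+o(1)$. By (12), $\max(\tilde h/\sigma^{-1}\tilde h)\ge e^{200\tau}$ for large $n$.

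Finally, define $c$ so that the first equation of (3) holds. On row ring $k$, this means
$$c_k=\frac{\gamma_k}{\alpha}(1-\tau\xi_k)\sum_lP_{kl}\tilde h_l-\sum_lQ_{kl}\tilde h_l.$$
Applying a trigonometric polynomial kernel to any vector gives a trigonometric polynomial of no larger degree. So $c_k$ has degree bounded independently of $n$. Expanding in $\tau$,
$$c_k=\tau\Big[z_k-\frac{\log\alpha}{\tau}\sum_lQ_{kl}h_l+o(1)\Big].$$
By (12), $\tau/K\le c_k\le K\tau$ for a constant $K$ and all large $n$. ∎

### A.3 Proof of Lemma 4.3

Let $\Lambda$ be a large constant. Take
$$Q^\sharp(s)=1,\qquad P^\sharp(s)=\gamma\big(1+\operatorname{Re}(\chi e^{is})\big),\qquad \chi=-i\Lambda\tau/m(h^O),$$
with $\gamma>0$. By Lemma 4.1, $|\chi|\le\Lambda\tau/\epsilon_0<1$ for large $n$, so both kernels are positive. By (11),
$$\frac{P^\sharp h^O}{Q^\sharp h^O}=\gamma(1-\Lambda\tau\sin x).$$
Choose $\gamma$ so that this function has geometric mean $q^5$. The first equation of the lemma then has a positive solution $p$ with $\langle p\rangle=1$.

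As $n\to\infty$, $p$ converges uniformly to $e^{\Lambda\cos x}/\langle e^{\Lambda\cos x}\rangle$. This density concentrates at $0$ as $\Lambda\to\infty$. We can therefore fix $\Lambda$, depending only on $d$ and $K$, so that for all large $n$ the coefficients $\hat p(j)=\langle pe^{-ijx}\rangle$ satisfy
$$|1/\hat p(j)-1|<\frac1{(2d+1)K^2}\qquad(|j|\le d).$$

Assume $n>2d$, and define the real trigonometric polynomial
$$\tilde c_k(x)=\sum_{|j|\le d}\frac{\hat c^G_k(j)}{\hat p(j)}\,e^{ijx}.$$
Since $|\hat c^G_k(j)|\le K\tau$, we have $|\tilde c_k-c^G_k|<\tau/K$. Hence $\tilde c_k>0$ on the ring. Comparing Fourier coefficients gives
$$c^G_k(x)=\langle\tilde c_k(y)\,p(x-y)\rangle_y.$$
The weights $\mu_{ks}=\tilde c_k(-s\tau)/n$ are therefore positive and satisfy the second equation of the lemma. ∎
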